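# Massive Celestial Amplitudes from the $H_3^+$-WZW Model at Finite Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $H_3^+$ Wess–Zumino–Witten (WZW) model has been proposed as a source of celestial CFT for massive scalars. So far it has been matched to nonvanishing massive interactions only at infinite level and near a decay threshold. We remove both restrictions for two- and three-point functions. Each level-$k$ primary is paired with a primary of a second $\widehat{\mathfrak{sl}}_2$ algebra at level $4-k$, whose isospin momentum supplies the mass. For every $k>2$ and arbitrary masses, the resulting correlators are exactly the celestial amplitudes of massive scalars with a cubic coupling. They obey the four-dimensional translation Ward identity, and sewing them gives contact amplitudes and tree-level decays at every multiplicity. We also show that no rescaling of the $H_3^+$ primaries alone can achieve this.

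## 1 Introduction

Celestial holography rewrites four-dimensional scattering amplitudes as conformal correlators on a sphere [1, 2]. Lorentz invariance is automatic in such a description. Translation invariance is not, since it relates operators of different dimensions [3]. It is therefore a strong test of any two-dimensional candidate.

For a massive particle the mass shell is the hyperbolic space $H_3^+$. Ogawa, Takahashi, Tsuda and Waki [4] accordingly proposed to build celestial operators from the $H_3^+$-WZW model. Their main result is an operator intended to have the celestial two-point function and a vanishing three-point function, as the forbidden process $m\to m+m$ requires. They left open the bulk interaction, the origin of the mass, and the distinction between incoming and outgoing particles.

Later work on this model uses the mini-superspace limit $k\to\infty$. Mol obtained massless MHV amplitudes in this way [5], following the large central charge construction of [6]. Ageev and Bernakevich related mini-superspace correlators to massive decays at leading order near threshold [7]. On the bulk side, the amplitude for three arbitrary masses was studied in [8–10]. In particular, Liu and Ma expressed it as a triple Mellin–Barnes integral [9].

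In this paper we obtain that amplitude from WZW correlators at finite $k$, for all masses. We multiply the $H_3^+$ primaries by those of a partner model, the continuation of the $SU(2)$ model to generic spins, and Fourier transform the partner's isospin variables. The cancellation between $H_3^+$ and $SU(2)$ structure constants is known from chiral primaries on $\mathrm{AdS}_3\times S^3$ [11, 12], and we borrow it from there. Our contribution is to show that, on the principal series, what survives the cancellation is a Minkowski amplitude with exact momentum conservation. The properties sought in [4] follow as the equal-mass case.

Section 2 reviews massive celestial amplitudes. Section 3 describes the two WZW factors and explains why one is insufficient. Section 4 states and proves the dictionary, and section 5 discusses its scope. The longer computations are in the appendices.

## 2 Review of celestial CFT

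### 2.1 Conformal basis and correlation functions

Let $\hat p^2=-1$ with $\hat p^0>0$, and let $q(x)=(1+|x|^2,\,2\,\mathrm{Re}\,x,\,2\,\mathrm{Im}\,x,\,1-|x|^2)$. We use

$$
G_\Delta(\hat p;x)=(-\hat p\cdot q(x))^{-\Delta},\qquad \Delta=1+\nu,\qquad \nu=i\lambda ,
$$

with measures $[d\hat p]=d^3\hat p/\hat p^0$ and $d^2x=d\,\mathrm{Re}\,x\;d\,\mathrm{Im}\,x$. For three dimensions, define

$$
s_0=\tfrac12\sum_j\Delta_j-1,\qquad s_i=\tfrac12\sum_j\Delta_j-\Delta_i,\qquad 
\mathcal X=|x_{23}|^{-2s_1}|x_{31}|^{-2s_2}|x_{12}|^{-2s_3}.
$$

The index $i$ runs over $1,2,3$, and $a$ runs over $0,1,2,3$. On the principal series $\mathrm{Re}\,s_a=\frac12$. The standard integrals on $H_3^+$ are [2, 13]

$$
\mathcal W_2=\int[d\hat p]\,G_{\Delta_1}G_{\Delta_2}=\frac{2\pi^2}{\nu_1}\frac{\delta(\lambda_1-\lambda_2)}{|x_{12}|^{2\Delta_1}}\qquad(\lambda_1,\lambda_2>0),\tag{2.1}
$$

$$
\mathcal W_3=\int[d\hat p]\,G_{\Delta_1}G_{\Delta_2}G_{\Delta_3}=\frac\pi2\,\frac{\prod_a\Gamma(s_a)}{\prod_i\Gamma(\Delta_i)}\,\mathcal X .\tag{2.2}
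$$

The second converges absolutely for distinct $x_i$.

With $\epsilon_j=\pm1$ for outgoing and incoming legs, the celestial transform of an amplitude $T$ is

$$
\mathcal A_n=\Big(\prod_{j=1}^n m_j\int[d\hat p_j]\,G_{\Delta_j}(\hat p_j;x_j)\Big)\,\delta^{(4)}\Big(\sum_j\epsilon_jm_j\hat p_j\Big)\,T .\tag{2.3}
$$

We take $T=1$ for $n=3$. The same transform of the one-particle inner product $p^0\delta^{(3)}(\mathbf p-\mathbf p')$ gives $\mathcal A_2=\mathcal W_2$.

### 2.2 The three-point amplitude away from threshold

Let $\epsilon_1=\epsilon_2=-\epsilon_3$. The amplitude vanishes unless $m_3>m_1+m_2$. In that region there are unique $0<\bar\xi<\xi<1$ with

$$
m_1^2=m_3^2\,\xi\bar\xi,\qquad m_2^2=m_3^2\,(1-\xi)(1-\bar\xi).\tag{2.4}
$$

Introduce the hypergeometric operator

$$
\mathcal L_\xi=\partial_\xi\,\xi(1-\xi)\,\partial_\xi-\frac{\nu_1^2}{4\xi}-\frac{\nu_2^2}{4(1-\xi)}+\frac{\nu_3^2-1}{4},\tag{2.5}
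$$

which annihilates

$$
f_\pm(\xi)=\xi^{\pm\nu_1/2}(1-\xi)^{\nu_2/2}\,{}_2F_1\Big(\tfrac{1\pm\nu_1+\nu_2+\nu_3}{2},\tfrac{1\pm\nu_1+\nu_2-\nu_3}{2};1\pm\nu_1;\xi\Big).
$$

Write $f\wedge g=f(\xi)g(\bar\xi)-g(\xi)f(\bar\xi)$, and set

$$
\mathcal C(\xi,\bar\xi)=\frac{1}{\nu_1}\,f_+\wedge f_- .\tag{2.6}
$$

This is the solution of $\mathcal L_\xi\mathcal C=0$ with $\mathcal C=0$ and $\xi(1-\xi)\partial_\xi\mathcal C=1$ at $\xi=\bar\xi$. It is therefore entire in the $\nu_i$.

**Lemma 1.** *For real $\lambda_i$ and $m_3>m_1+m_2$,*

$$
\mathcal A_3=\frac{2\pi}{m_3}\,\mathcal C(\xi,\bar\xi)\,\mathcal W_3 .\tag{2.7}
$$

This is the form of the amplitude of [8–10] that we need, and appendix A derives it directly. The separation of variables behind it is Bailey's reduction of the Appell function $F_4$ [14]. The leading term as $\xi\to\bar\xi$ is the threshold result of [1].

## 3 The $H_3^+$-WZW model and its partner

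Throughout, $t=k-2>0$ and $\gamma(s)=\Gamma(s)/\Gamma(1-s)$. We omit the standard powers of the worldsheet distances $|z_{ij}|$, which will cancel between the two models.

### 3.1 The $H_3^+$ model

The affine primary $\phi^\Delta(x)$ has worldsheet weight $h_\Delta=(1-\nu^2)/4t$. Let $u(s)$ be the rescaled Upsilon function of appendix C. It is entire and satisfies

$$
u(1)=1,\qquad u(s+1)=t^{-1}\gamma(s/t)\,u(s),\qquad u(1-s)=\gamma(s)\,u(s).\tag{3.1}
$$

Up to constants independent of the $\Delta_i$, Teschner's correlators [15], in the field normalization used in [4], are

$$
\langle\phi^{\Delta_1}\phi^{\Delta_2}\rangle=2\pi^2\,\frac{u(\Delta_1)}{u(\nu_1)}\,\frac{\delta(\lambda_1-\lambda_2)}{|x_{12}|^{2\Delta_1}},\qquad
\langle\phi^{\Delta_1}\phi^{\Delta_2}\phi^{\Delta_3}\rangle=\frac\pi2\,\frac{\prod_iu(\Delta_i)}{\prod_au(s_a)}\,\mathcal X .\tag{3.2}
$$

Two-point functions are always written for $\lambda_1,\lambda_2>0$.

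### 3.2 Why a second factor is needed

Put $F(s)=\Gamma(s)u(s)$. This function is entire, and (2.2) gives

$$
\langle\phi^{\Delta_1}\phi^{\Delta_2}\phi^{\Delta_3}\rangle=\frac{\prod_iF(\Delta_i)}{\prod_aF(s_a)}\,\mathcal W_3 .\tag{3.3}
$$

**Shadows give no new operator.** The primaries obey the reflection relation [15]

$$
\phi^\Delta(x)=\rho(\nu)\,\frac{1-\Delta}{\pi}\int d^2x'\,\frac{\phi^{2-\Delta}(x')}{|x-x'|^{2\Delta}},\qquad \rho(\nu)=\frac{\Gamma(1+\nu/t)}{\Gamma(1-\nu/t)} .\tag{3.4}
$$

One can check the coefficient on (3.3). The function $G_\Delta$ obeys (3.4) with $\rho=1$. By (3.1), $F(1-s)=F(s)$ and $F(\Delta)=\rho(\nu)F(2-\Delta)$. Finally, $\Delta_1\to2-\Delta_1$ sends $(s_0,s_1,s_2,s_3)$ to $(s_1,s_0,1-s_3,1-s_2)$, so the denominator of (3.3) is invariant.

The operator proposed in section 4.2 of [4] is a multiple of the difference between the two sides of (3.4). It is therefore zero, which explains its vanishing three-point function. The nonzero two-point function reported there appears to come from a factor of two between the measure in the shadow integrals and the normalization of the contact term.

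**Rescaling does not help.** By (3.4), a linear combination of a primary and its shadow partner is just a rescaled primary.

**Proposition 2.** *Fix a finite $k>2$ and masses with $m_3>m_1+m_2$. There are no functions $N_i$ such that $\prod_iN_i(\lambda_i)\,\langle\phi^{\Delta_1}\phi^{\Delta_2}\phi^{\Delta_3}\rangle=\mathcal A_3$ for all $\lambda_i>0$.*

*Proof.* Consider the entire function $H=\mathcal C\prod_aF(s_a)$ of $(\nu_1,\nu_2,\nu_3)$. It is not identically zero, because $\mathcal C=(\xi-\bar\xi)m_3^2/(m_1m_2)$ at $\nu_i=1$.

If the $N_i$ existed, (2.7) and (3.3) would make $H$ a product of one-variable functions for $\lambda_i>0$. Choose a point $\nu^0$ in that region with $H(\nu^0)\ne0$. Then

$$
H(\nu)H(\nu^0)^2=H(\nu_1,\nu_2^0,\nu_3^0)\,H(\nu_1^0,\nu_2,\nu_3^0)\,H(\nu_1^0,\nu_2^0,\nu_3)
$$

there, and hence on all of $\mathbb C^3$. The zero set of $H$ would be a locally finite union of planes $\nu_i=\text{const}$. But $u(1+t)=0$, so $H$ vanishes on the oblique plane $s_0=1+t$. ∎

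### 3.3 The partner at level $4-k$

The obstruction comes from the factors $u(s_a)$. They appear inverted when $t\to-t$, that is, at level $4-k$. In the usual $SU(2)$ convention this is level $k-4$.

Let $\chi^\Delta(y,\bar y)$ be the primary of spin $j=\Delta/2-1$, with isospin variables $y,\bar y$. Its worldsheet weight is $j(j+1)/t=-h_\Delta$.

For half-integer spins and unit-normalized fields, the structure constant is [16]

$$
\sqrt{P(1)}\;P(J+1)\prod_i\frac{P(J-2j_i)}{\sqrt{P(2j_i)P(2j_i+1)}},\qquad P(n)=\prod_{l=1}^n\gamma(l/t),\quad J=\sum_ij_i .
$$

By (3.1), $P(n)=t^nu(n+1)$. This gives the continuation to generic spins that solves the degenerate crossing equations [12, appendix B].

We have $J+1=s_0-1$ and $J-2j_i=s_i-1$. Rescale each field by $\sqrt{u(\nu)/u(\Delta)}$, drop an overall constant, and use continuum normalization on the principal series. The partner correlators are then

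$$
\langle\chi^{\Delta_1}\chi^{\Delta_2}\rangle=\frac{u(\nu_1)}{u(\Delta_1)}\,\delta(\lambda_1-\lambda_2)\,(y_{12}\bar y_{12})^{\nu_1-1},\qquad
\langle\chi^{\Delta_1}\chi^{\Delta_2}\chi^{\Delta_3}\rangle=\frac{\prod_au(s_a)}{\prod_iu(\Delta_i)}\,\mathcal Y,\tag{3.5}
$$

where

$$
\mathcal Y=(y_{23}\bar y_{23})^{s_1-1}(y_{31}\bar y_{31})^{s_2-1}(y_{12}\bar y_{12})^{s_3-1}.
$$

## 4 Celestial CFT from the product model

### 4.1 Assumptions and main claim

The dictionary uses (3.2), (3.5) and two prescriptions.

**Real isospin.** We take $y$ and $\bar y$ real and independent, and replace $y_{ij}\bar y_{ij}$ by its absolute value. The cyclic orientations

$$
\sigma=\mathrm{sgn}(y_{12}y_{23}y_{31}),\qquad\bar\sigma=\mathrm{sgn}(\bar y_{12}\bar y_{23}\bar y_{31})
$$

are $SL(2,\mathbb R)$ invariant. The Ward identities therefore allow the three-point function to be multiplied by any combination of $1,\sigma,\bar\sigma,\sigma\bar\sigma$. We choose

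$$
\eta=\tfrac12(\sigma+\bar\sigma).\tag{4.1}
$$

Section 4.4 shows that this choice is forced up to scale.

**Two-point amplitudes.** The product of the two-point functions contains $\delta(\lambda_1-\lambda_2)$ twice. We use the standard string prescription [17]: one delta function cancels the volume of the residual conformal group and leaves the Jacobian $\partial_\lambda h_\Delta\propto\lambda$. We thus replace it by $c\,\nu_1$, where $c\neq0$ is independent of $\lambda$.

For real $\mu,\bar\mu$ with $\mu\bar\mu>0$, set $m=\sqrt{\mu\bar\mu}$ and $\epsilon=\mathrm{sgn}\,\mu$. The celestial operator is

$$
\mathcal O_{\Delta,\mu,\bar\mu}(x)=\frac{-i\epsilon\,m^{\nu}}{2\,\Gamma(\Delta)\cos\frac{\pi\nu}{2}}\int_{\mathbb R^2}dy\,d\bar y\;e^{i(\mu y-\bar\mu\bar y)}\,\phi^\Delta(x)\,\chi^\Delta(y,\bar y).\tag{4.2}
$$

The Fourier transform is a real version of the $\mu$-basis of [18]. Below, $\delta^{(2)}(\sum\mu)$ means $\delta(\sum\mu_j)\,\delta(\sum\bar\mu_j)$.

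**Theorem 3.** *With these prescriptions, for every $k>2$, all positive masses and all choices of incoming and outgoing legs,*

$$
\langle\mathcal O_1\mathcal O_2\rangle=4\pi^2c\;\delta^{(2)}\Big(\sum\mu\Big)\,\mathcal A_2\qquad(\lambda_1,\lambda_2>0),\tag{4.3}
$$

$$
\langle\mathcal O_1\mathcal O_2\mathcal O_3\rangle=2\pi\,\mathrm{sgn}(\mu_1\bar\mu_2-\mu_2\bar\mu_1)\;\delta^{(2)}\Big(\sum\mu\Big)\,\mathcal A_3\qquad(\lambda_i\in\mathbb R).\tag{4.4}
$$

*For given masses and directions, the delta function in (4.4) can be satisfied exactly when the four-dimensional process is kinematically allowed.*

The prefactors do not depend on $\Delta_i$ or $x_i$. In the bulk, $(\mu,\bar\mu)$ are conserved charges labelling the species, and the prefactor in (4.4) is the cubic coupling. That coupling is antisymmetric, so a Bose-symmetric vertex carries an antisymmetric flavour tensor as well.

### 4.2 Spectrum

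The product $V_\Delta=\phi^\Delta\chi^\Delta$ has worldsheet weight zero for every $\Delta$. Its two- and three-point functions are therefore independent of the worldsheet positions.

The central charges $3+6/t$ and $3-6/t$ add up to $6$. A single weight-$(1,1)$ field of an internal theory with central charge $20$ then puts the whole principal series on the string mass shell. It changes the correlators above only by constants.

On the $x$-sphere, (4.2) is a scalar primary of dimension $1+i\lambda$. For each $(\mu,\bar\mu)$, the operators with $\lambda>0$ form the conformal basis of one scalar of mass $m$ [2]. The mass is independent of $k$.

### 4.3 Two-point function

The functions $u$ cancel between (3.2) and (3.5), leaving

$$
\langle V_{\Delta_1}V_{\Delta_2}\rangle=2\pi^2c\,\nu_1\,\delta(\lambda_1-\lambda_2)\,\frac{|y_{12}\bar y_{12}|^{\nu_1-1}}{|x_{12}|^{2\Delta_1}} .
$$

We use the Fourier transforms, analytically continued in $s$,

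$$
\int dy\,e^{i\omega y}|y|^{s-1}\mathrm{sgn}^e(y)=g_e(s)\,|\omega|^{-s}\mathrm{sgn}^e(\omega),\qquad e=0,1,\tag{4.5}
$$

where $g_0(s)=2\Gamma(s)\cos\frac{\pi s}2$ and $g_1(s)=2i\,\Gamma(s)\sin\frac{\pi s}2$.

The isospin integrals give $4\pi^2\delta^{(2)}(\sum\mu)\,g_0(\nu_1)^2m_1^{-2\nu_1}$. On this support $m_1=m_2$ and $\epsilon_1=-\epsilon_2$. The prefactors in (4.2) reduce $g_0(\nu_1)^2m_1^{-2\nu_1}$ to $\Gamma(\nu_1)^2/\Gamma(\Delta_1)^2=\nu_1^{-2}$. Hence

$$
\langle\mathcal O_1\mathcal O_2\rangle=4\pi^2c\,\delta^{(2)}\Big(\sum\mu\Big)\,\frac{2\pi^2}{\nu_1}\frac{\delta(\lambda_1-\lambda_2)}{|x_{12}|^{2\Delta_1}},
$$

which is (4.3). Only an incoming and an outgoing particle of equal mass are paired.

Equation (4.3) fixes the normalization common to incoming and outgoing operators. No function of $\Delta$ is adjusted in the three-point computation that follows.

### 4.4 Three-point function

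The functions $u$ cancel again:

$$
\langle V_{\Delta_1}V_{\Delta_2}V_{\Delta_3}\rangle=\frac\pi2\,\mathcal X\,\eta\,\mathcal Y .\tag{4.6}
$$

Its Fourier transform is supported on $\sum\mu_i=\sum\bar\mu_i=0$, so it vanishes if all $\epsilon_i$ agree. Otherwise, since both sides of (4.4) are antisymmetric in the legs, we may assume $\epsilon_1=\epsilon_2=-\epsilon_3$. On the support,

$$
(\mu_i)=\kappa\,(\xi,\,1-\xi,\,-1),\qquad(\bar\mu_i)=\bar\kappa\,(\bar\xi,\,1-\bar\xi,\,-1),\qquad\kappa\bar\kappa=m_3^2,\tag{4.7}
$$

with $\xi,\bar\xi\in(0,1)$ in either order.

The relations $m_i^2=\mu_i\bar\mu_i$ are exactly (2.4). By the Cauchy–Schwarz inequality they imply $m_1+m_2\le m_3$. Conversely, every such triple of masses has the form (2.4). This proves the last statement of the theorem. In particular, three operators of equal mass have zero correlator, while (4.3) shows that the operators themselves are nonzero.

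It remains to compute the Fourier transform above threshold. This is done in appendix B.

**Lemma 4.** *In the kinematics (4.7),*

$$
\int\prod_idy_i\,d\bar y_i\,e^{i(\mu_iy_i-\bar\mu_i\bar y_i)}\,\eta\,\mathcal Y
=32\pi^2i\,\mathrm{sgn}(\kappa)\,\delta^{(2)}\Big(\sum\mu\Big)\,\frac{\mathcal C(\xi,\bar\xi)}{m_3}\prod_a\Gamma(s_a)\prod_i\frac{\cos\frac{\pi\nu_i}2}{m_i^{\nu_i}} .\tag{4.8}
$$

The prefactors in (4.2) remove the last product and supply

$$
\frac{(-i)^3\epsilon_1\epsilon_2\epsilon_3}{8\prod_i\Gamma(\Delta_i)}=\frac{-i\,\mathrm{sgn}(\kappa)}{8\prod_i\Gamma(\Delta_i)} .
$$

The remaining Gamma functions combine with $\frac\pi2\mathcal X$ into the Witten diagram (2.2). Thus

$$
\langle\mathcal O_1\mathcal O_2\mathcal O_3\rangle=4\pi^2\,\delta^{(2)}\Big(\sum\mu\Big)\,\frac{\mathcal C(\xi,\bar\xi)}{m_3}\,\mathcal W_3 .
$$

The function $\mathcal C$ is antisymmetric, and $\mu_1\bar\mu_2-\mu_2\bar\mu_1=m_3^2(\xi-\bar\xi)$. Lemma 1 now gives (4.4), completing the proof of Theorem 3. ∎

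Appendix B also shows that the transforms of the four structures $1,\sigma,\bar\sigma,\sigma\bar\sigma$ are linearly independent functions of $(\xi,\bar\xi)$. Up to scale, (4.1) is therefore the only choice that gives $\mathcal A_3$.

### 4.5 Translation invariance

Momentum conservation can also be seen before the Fourier transform, without the prescriptions of section 4.1.

Regard a primary as a homogeneous function of $q$. The operator

$$
D_\alpha=2(q\cdot\partial_q+1)\,\partial_{q^\alpha}-q_\alpha\Box_q
$$

is tangent to the cone $q^2=0$. For $p^2=-m^2$, the rescaled conformal basis $v_\Delta=\Gamma(\Delta)(-ip\cdot q)^{-\Delta}$ satisfies $\partial_{q^\alpha}v_{\Delta-1}=ip_\alpha v_\Delta$. It follows that

$$
-2i\,p_\alpha v_\Delta=\nu^{-1}\big(D_\alpha v_{\Delta-1}+m^2q_\alpha v_{\Delta+1}\big).
$$

This is the massive momentum operator of Law and Zlotnikov [3] in a different normalization. In our dictionary $m^2$ acts as $\partial_y\partial_{\bar y}$, so we define

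$$
\mathsf P_\alpha=\nu^{-1}\big(D_\alpha\,e^{-\partial_\Delta}+q_\alpha\,\partial_y\partial_{\bar y}\,e^{\partial_\Delta}\big).
$$

**Proposition 5.** *At separated points with all $y_{ij}\bar y_{ij}>0$, including the Euclidean slice $\bar y=y^*$, one has $\sum_i\mathsf P_{i\alpha}(\mathcal X\mathcal Y)=0$.*

*Proof.* Put $Q_{ij}=-2q_i\cdot q_j$, $Y_{ij}=4y_{ij}\bar y_{ij}$ and $a_i=s_i-\frac12$. Then $\mathcal X\mathcal Y$ is a constant times $Q_{23}^{-s_1}Y_{23}^{s_1-1}$ and its two cyclic images.

By homogeneity we may rescale the $q_i$ so that $Q_{ij}=Y_{ij}$ at the point considered. There the value of $\mathcal X\mathcal Y$ is independent of the $\Delta_i$. Using $a_2+a_3=\nu_1$, we find

$$
\frac{D_1e^{-\partial_{\Delta_1}}(\mathcal X\mathcal Y)}{\mathcal X\mathcal Y}=-4\nu_1\Big(\frac{a_3q_2}{Q_{12}}+\frac{a_2q_3}{Q_{13}}\Big)+\frac{4a_2a_3Q_{23}}{Q_{12}Q_{13}}\,q_1,
$$

$$
\frac{\partial_{y_1}\partial_{\bar y_1}e^{\partial_{\Delta_1}}(\mathcal X\mathcal Y)}{\mathcal X\mathcal Y}=4\nu_1\Big(\frac{a_3}{Y_{12}}+\frac{a_2}{Y_{13}}\Big)-\frac{4a_2a_3Y_{23}}{Y_{12}Y_{13}} .
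$$

Therefore

$$
\frac{\mathsf P_1(\mathcal X\mathcal Y)}{\mathcal X\mathcal Y}=4a_3\frac{q_1-q_2}{Q_{12}}+4a_2\frac{q_1-q_3}{Q_{13}} .
$$

These terms cancel in pairs in the sum over legs. ∎

### 4.6 Higher-point functions

Because Theorem 3 covers all masses, it also covers timelike intermediate states. We can therefore sew its correlators using the timelike part of the split representation [19].

Suppose that legs 1 and 2 have the same direction, and put $P=p_1+p_2=M\hat P$. Suppose also that $T=K(M^2)\,T'$, where $T'$ depends on these two legs only through $P$. Insert

$$
1=\int M^3dM\,[d\hat P]\,\delta^{(4)}(p_1+p_2-P)
$$

into (2.3), and use the completeness relation [2]

$$
\int_0^\infty\frac{\lambda^2d\lambda}{2\pi^3}\int d^2x\;G_{1+i\lambda}(\hat P;x)\,G_{1-i\lambda}(\hat P';x)=\delta(\hat P,\hat P').
$$

This gives

$$
\mathcal A_n=\int_{m_1+m_2}^\infty\!\!M\,dM\,K(M^2)\int_0^\infty\frac{\lambda^2d\lambda}{2\pi^3}\int d^2x\;\mathcal A_3\big(1,2,(1+i\lambda,x,M)\big)\,\mathcal A_{n-1}\big((1-i\lambda,x,M),3,\dots,n\big).\tag{4.9}
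$$

The identity holds as distributions. Take $K$ and $T'$ bounded, keeping $i\varepsilon$ finite in propagators, and smear the external legs with packets of compact momentum support. Both factors are then bounded, compactly supported functions of $P$ in the integration region, and (4.9) is Parseval's formula.

**Corollary 6.** *At any $k>2$, iterated sewing of the correlators (4.4), with their coupling prefactor removed, gives the following massive celestial amplitudes at every multiplicity:*

1. *every non-derivative contact amplitude, for any assignment of incoming and outgoing legs;*
2. *every non-derivative tree diagram in which each internal line cuts off only incoming or only outgoing legs. This includes all trees for $1\to n$ decay.*

*Proof.* Among four or more legs, two have the same direction. Repeated use of (4.9) with $K=1$ proves the first statement.

For the second, orient each internal line away from a side whose legs all have one direction. A finite oriented tree has a sink, and each branch attached to the sink has legs of a single direction. Reduce these branches with (4.9), taking $K$ to be the propagator or $1$ as appropriate. What remains is a contact vertex. ∎

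In the single-mass theory considered in [4], (4.9) gives the nonzero $mm\to mm$ amplitude of a quartic interaction. It is built from three-point functions with masses $(m,m,M)$, where $M>2m$.

## 5 Conclusion and discussion

The operators (4.2) reproduce the massive celestial two- and three-point amplitudes exactly, at every level $k>2$. The partner current algebra supplies the mass, the direction of each leg and the decay threshold. Proposition 2 shows that the $H_3^+$ primaries need such an additional factor.

**Geometric origin.** Inside the light cone, Minkowski space times the real isospin plane has the metric

$$
-d\tau^2+\tau^2ds^2_{H_3^+}-4\,dy\,d\bar y=\tau^2\Big(ds^2_{H_3^+}-\frac{d\tau^2+4\,dy\,d\bar y}{\tau^2}\Big).
$$

The two factors on the right have equal radii and opposite signs, in agreement with $t\to-t$. Massless six-dimensional modes have four-dimensional mass $m^2=\mu\bar\mu$, and a cubic coupling is classically conformal in six dimensions. This suggests that Proposition 5 is a relative of the hidden six-dimensional conformal symmetry found in $\mathrm{AdS}_3\times S^3$ supergravity [20].

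**Worldsheet four-point functions.** We have used only two- and three-point worldsheet data. We have not shown that the partner on the real slice, with the structure (4.1), extends to a crossing-symmetric CFT. Corollary 6 sews amplitudes in spacetime and makes no claim about integrals over worldsheet moduli. Those integrals may contain corrections at finite $k$ that break translation invariance.

**Spacelike exchange.** Crossed-channel trees and loops require spacelike internal momenta, whose effect on the conformal block expansion is analysed in [10]. The modes of (4.2) with $\mu\bar\mu<0$ are natural candidates for these lines. We leave this identification open.

## A Proof of Lemma 1

**Threshold behaviour.** In the rest frame of leg 3, the other two legs have momenta $\pm|\mathbf p|\,n$, where $n$ is a unit vector and $|\mathbf p|=m_3(\xi-\bar\xi)/2$. Define $r_1,r_2$ by $m_i\sinh r_i=|\mathbf p|$. Two-body phase space gives

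$$
\mathcal A_3=\frac{4\pi|\mathbf p|}{m_1m_2}\int[d\hat p]\int\frac{d\Omega_n}{4\pi}\,G_{\Delta_1}\big(\exp_{\hat p}(r_1n)\big)\,G_{\Delta_2}\big(\exp_{\hat p}(-r_2n)\big)\,G_{\Delta_3}(\hat p).
$$

On the principal series, $|G_\Delta|$ changes by at most a factor $e^r$ over a hyperbolic distance $r$. The integrand is therefore dominated by a multiple of the absolute value of the integrand in (2.2), locally uniformly in the masses.

The function $\mathcal T=m_3\mathcal A_3$ depends on the masses only through $\xi,\bar\xi$. Dominated convergence gives

$$
\mathcal T=2\pi\,\frac{\xi-\bar\xi}{\xi(1-\xi)}\,\big(\mathcal W_3+o(1)\big)\qquad(\bar\xi\to\xi).\tag{A.1}
$$

**Differential equations.** The distribution $\delta^{(4)}(p_1+p_2-p_3)$ is annihilated by $\Box_{p_i}-\Box_{p_j}$. Pair this identity with $\prod_i\psi_i(m_i)G_{\Delta_i}(\hat p_i;x_i)$, where $\psi_i\in C_c^\infty(0,\infty)$.

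To justify the pairing, insert a cutoff in $\hat p_3$ that equals one on a ball of radius $R$ and has uniformly bounded gradient and Laplacian. The points $\hat p_1,\hat p_2$ stay within a bounded distance of $\hat p_3$, so the support is compact. Since $|\nabla G_\Delta|=|\Delta|\,|G_\Delta|$, the terms containing derivatives of the cutoff vanish as $R\to\infty$, by the same domination as above.

Now use

$$
\Box_p=-\partial_m^2-\frac3m\partial_m+\frac{\nabla^2}{m^2},\qquad\nabla^2G_\Delta=(\nu^2-1)G_\Delta .
$$

Including the factors $m_i$ in (2.3), we obtain the distributional equations

$$
\mathcal B_1\mathcal A_3=\mathcal B_2\mathcal A_3=\mathcal B_3\mathcal A_3,\qquad
\mathcal B_i=\partial_{m_i}^2+\frac1{m_i}\partial_{m_i}-\frac{\nu_i^2}{m_i^2}.\tag{A.2}
$$

Let $\theta_i=\frac12m_i\partial_{m_i}$. At fixed $\bar\xi$ we have $\partial_\xi=\theta_1/\xi-\theta_2/(1-\xi)$, and therefore

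$$
\partial_\xi\,\xi(1-\xi)\,\partial_\xi=\frac1\xi\theta_1^2+\frac1{1-\xi}\theta_2^2-\big(\theta_1+\theta_2+\tfrac12\big)^2+\tfrac14 .
$$

Using (2.4) and the fact that $\mathcal A_3$ has degree $-1$ in the masses, we get

$$
\mathcal L_\xi\mathcal T=\frac{m_3^3}{4}\big(\bar\xi\,\mathcal B_1+(1-\bar\xi)\,\mathcal B_2-\mathcal B_3\big)\mathcal A_3=0 .
$$

In the same way $\mathcal L_{\bar\xi}\mathcal T=0$.

**Solution.** Let $f_1,f_2$ be a basis of solutions of (2.5). On the triangle $0<\bar\xi<\xi<1$, the two equations imply $\mathcal T=\sum c_{rs}f_r(\xi)f_s(\bar\xi)$ with constant coefficients.

By (A.1), this vanishes on the diagonal. The functions $f_1^2,f_1f_2,f_2^2$ are linearly independent, so $c_{rs}$ is antisymmetric and $\mathcal T\propto\mathcal C$. The slope in (A.1) fixes $\mathcal T=2\pi\,\mathcal C\,\mathcal W_3$. ∎

## B Proof of Lemma 4

**Chiral transforms.** For $e=0,1$, define $W_e$ by

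$$
\int\prod_idy_i\,e^{i\mu_iy_i}\;\sigma^e\,|y_{23}|^{s_1-1}|y_{31}|^{s_2-1}|y_{12}|^{s_3-1}=\delta\Big(\sum_i\mu_i\Big)\,W_e(\mu).
$$

Applying (4.5) to each factor gives

$$
W_e=\prod_ig_e(s_i)\int_{\mathbb R}d\omega\,\frac{\mathrm{sgn}^e\big[(\omega+\mu_2)\,\omega\,(\omega-\mu_1)\big]}{|\omega+\mu_2|^{s_1}|\omega|^{s_3}|\omega-\mu_1|^{s_2}} .\tag{B.1}
$$

To justify this, multiply each factor by $e^{-\varepsilon|y_{ij}|}$. Its transform is bounded by a constant times $|\omega|^{-1/2}$, uniformly in $\varepsilon$. Dominated convergence applies when all $\mu_i\ne0$.

The substitution $\bar y_i\to-\bar y_i$ reverses $\bar\sigma$. The left side of (4.8) is therefore

$$
\tfrac12\big[W_1(\mu)W_0(\bar\mu)-W_0(\mu)W_1(\bar\mu)\big]\,\delta^{(2)}\Big(\sum\mu\Big).
$$

Since $\sum_is_i=s_0+1$, we have $W_e(\kappa\mu)=\mathrm{sgn}^e(\kappa)\,|\kappa|^{-s_0}W_e(\mu)$. We extract the factor $\mathrm{sgn}(\kappa)\,m_3^{-2s_0}$ and set $\kappa=\bar\kappa=1$. It remains to compute $\frac12W_1\wedge W_0$.

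**Contour relations.** The points $\xi-1<0<\xi$ divide the real line into four intervals. Let $I_0,\dots,I_3$ be the integrals over them, from left to right, of the integrand in (B.1) with $e=0$. For $e=1$ they enter with signs $-,+,-,+$. Since $g_0(s)g_1(s)=2i\,\Gamma(s)^2\sin\pi s$,

$$
\tfrac12W_1\wedge W_0=-8i\prod_i\big[\Gamma(s_i)^2\sin\pi s_i\big]\;(I_1+I_3)\wedge(I_0+I_2).\tag{B.2}
$$

Put $S=\pi(s_1+s_2+s_3)$. The integrand decays as $|\omega|^{-3/2}$, so closing the contour in either half-plane gives

$$
I_0+e^{\pm i\pi s_1}I_1+e^{\pm i\pi(s_1+s_3)}I_2+e^{\pm iS}I_3=0 .
$$

Solving these two relations,

$$
I_0=-\frac{\sin\pi(s_2+s_3)\,I_1+\sin\pi s_2\,I_2}{\sin S},\qquad
I_3=-\frac{\sin\pi s_1\,I_1+\sin\pi(s_1+s_3)\,I_2}{\sin S}.
$$

Substitute, and use $\sin\pi(s_1+s_3)\sin\pi(s_2+s_3)=\sin\pi s_1\sin\pi s_2+\sin\pi s_3\sin S$. This gives

$$
(I_1+I_3)\wedge(I_0+I_2)=\frac{\sin S-\sum_i\sin\pi s_i}{\sin S}\,I_1\wedge I_2
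=\frac{4\prod_i\cos\frac{\pi\nu_i}2}{\sin\pi s_0}\,I_1\wedge I_2 .\tag{B.3}
$$

The last step uses $\sin S=-\sin\pi s_0$, the identity

$$
\sum_i\sin\pi s_i-\sin S=4\prod_{i<j}\sin\frac{\pi(s_i+s_j)}2,
$$

and $s_2+s_3=1+\nu_1$ with its permutations.

**The Wronskian.** Let $N(\xi)=\xi^{\nu_1/2}(1-\xi)^{\nu_2/2}$. The substitution $\omega=\xi(1-w)$ turns $I_2$ into Euler's integral:

$$
NI_2=\frac{\Gamma(1-s_2)\Gamma(1-s_3)}{\Gamma(1-\nu_1)}\,f_- .
$$

The operator (2.5) is invariant under exchanging legs 1 and 2 together with $\xi\to1-\xi$. Hence $NI_1$ also solves it, and $NI_1=c_+f_++c_-f_-$ for $\nu_1\neq0$.

To find $c_+$, take $\mathrm{Re}\,\nu_1$ slightly negative and let $\xi\to0$:

$$
c_+=\int_0^1dw\;w^{-1-\nu_1}(1-w)^{-s_1}=\frac{\Gamma(-\nu_1)\Gamma(1-s_1)}{\Gamma(1-s_0)} .
$$

The integrals $I_1,I_2$ are analytic for $\mathrm{Re}\,s_i<1$. Continuing back to the principal series and using (2.6), we find

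$$
I_1\wedge I_2=-\frac{\prod_i\Gamma(1-s_i)}{\Gamma(1-s_0)}\,\frac{\mathcal C(\xi,\bar\xi)}{N(\xi)N(\bar\xi)} .\tag{B.4}
$$

Combining (B.2)–(B.4) with $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$ gives

$$
\tfrac12W_1\wedge W_0=32\pi^2i\,\prod_a\Gamma(s_a)\prod_i\cos\frac{\pi\nu_i}2\;\frac{\mathcal C(\xi,\bar\xi)}{N(\xi)N(\bar\xi)} .\tag{B.5}
$$

Finally, (2.4) gives $m_3^{-2s_0}/[N(\xi)N(\bar\xi)]=m_3^{-1}\prod_im_i^{-\nu_i}$. This proves (4.8). ∎

The coefficient in (B.5) never vanishes on the principal series. Thus $W_0$ and $W_1$ are linearly independent, and so are the four products $W_e(\xi)W_{e'}(\bar\xi)$. This is the fact used at the end of section 4.4.

## C Formulae for the Upsilon function

Let $b=\sqrt t$. The entire function $\Upsilon_b$ satisfies

$$
\Upsilon_b(z)=\Upsilon_b(b+b^{-1}-z),\qquad
\Upsilon_b(z+b^{\pm1})=\gamma(b^{\pm1}z)\,b^{\pm(1-2b^{\pm1}z)}\,\Upsilon_b(z),
$$

as reviewed in appendix C of [4]. Define

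$$
u(s)=b^{\,1-s-s(s-1)/t}\,\frac{\Upsilon_b(s/b)}{\Upsilon_b'(0)} .
$$

The shift by $b^{-1}$ gives the second relation in (3.1), and its limit $s\to0$ gives $u(1)=1$. The third relation follows from

$$
\Upsilon_b\big((1-s)/b\big)=\Upsilon_b(b+s/b)=\gamma(s)\,b^{1-2s}\,\Upsilon_b(s/b).
$$

The zeros of $u$ lie at $s=-n-lt$ and $s=1+t+n+lt$, for integers $n,l\ge0$. They include all poles of $\Gamma(s)$, so $F=\Gamma u$ is entire.
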